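# Beyond two-fold transversality: Clifford normal forms at every locality and high-rate full CSS codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the structure of the depth-one Clifford circuits that preserve a Calderbank–Shor–Steane (CSS) code, for any partition of the qubits into cells. First, every such circuit is a product of three code-preserving layers: a CNOT–Hadamard–CNOT layer and two diagonal layers given by closed formulas. Second, for cells of at most two qubits, one CNOT layer and three diagonal layers suffice, and four layers are optimal. This replaces Albert's computer-assisted decomposition, whose length bound grows linearly with the number of qubits. Third, for wider cells the same four-layer words form a normal subgroup with elementary abelian quotient. The quotient can be nontrivial with three qubits per cell, and it then hides logical gates at arbitrarily large distance.

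We also construct CSS codes of rate arbitrarily close to one and distance $\Omega(\sqrt n)$ whose full logical Clifford group is generated by depth-one two-local circuits. Finally, we prove Albert's conjectures that all bipartite grid codes and all cut-complement codes generate the full group in this way.

## I. Introduction & summary

A logical gate spreads few errors when it consists of small gates on disjoint sets of qubits. Transversal gates use sets of size one, fold-transversal gates use size two [2], and $w$-fold transversal gates use size at most $w$ [3]. Larger sets give more logical gates. A fixed partition needs $w\ge k$ to supply every Clifford gate on $k$ logical qubits [3], and single-qubit Cliffords with permutations remain limited [3,4].

Albert [1] proved that, for $w=2$, every code-preserving layer is a word in three families: $Z$-diagonal, $X$-diagonal and CNOT layers on the same matching. That proof relies on a computer search over $\mathrm{Sp}(4)$, bounds the word length by up to $3n/2+4$, and does not treat $w\ge3$.

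Layers on different matchings can generate the whole logical Clifford group, in which case the code is called *full*. Infinite full families include the middle Reed–Muller codes [5], quantum logic codes [6] and SHYPS codes [7]. Reference [1] finds many further examples numerically and conjectures two more families.

### A. Summary of results

**Normal forms.** We replace the generation theorem of Ref. [1] by normal forms of constant length and extend it to every cell size. No proof uses a computer.

| Cell size | Ref. [1] | This work |
|---|---|---|
| at most 2 | up to $3n/2+4$ layers from the three families | 4 layers, optimal |
| arbitrary | not treated | 3 layers, one of a fourth type |
| arbitrary, three families only | not treated | 4 layers for every word; index $2^t$ |
| 3 | not treated | generation can fail, also for logical gates |

**Full codes.** For every $\varepsilon>0$ we give an infinite family of full codes with rate at least $1-\varepsilon$ and distance $\Omega(\sqrt n)$. The Reed–Muller family has distance $\sqrt n$ but rate $\Theta(1/\sqrt{\log n})$ [5]. We also prove both conjectures of Ref. [1].

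Matsuura, Chin, Kiryu and Fukui [8] have already obtained full codes of constant rate with low-weight stabilizers. Our checks have high weight, so our family does not supersede theirs, and we have not been able to compare distances with it. What we add is rate near one together with square-root distance, which we have not found elsewhere.

**Methods.** Endomorphism algebras of codes go back to Rains [9] and Dasu and Burton [10]. Conjugating the projector onto $X$-labels by a gate is Albert's idea [1]. We add a Fitting decomposition of the conjugated projector. Bruhat and Gauss decompositions are known for unitary groups over local and semilocal rings [11,12], and First uses Dickson invariants to describe reflection subgroups over semiperfect rings [13].

Obtaining CNOT gates from automorphisms that span a matrix algebra follows Refs. [7,14]. Multiplying fold-transversal phase gates to isolate a few logical qubits follows Ref. [5]. Permutation modules related to our codes are studied in Ref. [15].

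**Outline.** Section II defines the gate families. Sections III and IV give the normal forms, and Section V gives the codes. Section VI lists possible extensions, and Section VII concludes. The appendices contain the proofs.

## II. Layers on a partition

A CSS code with classical codes $C_X\perp C_Z$ has label space $\mathcal C=(C_X|0)\oplus(0|C_Z)$. Modulo Pauli operators, a Clifford circuit is a binary symplectic matrix acting on row vectors,

$$g=\begin{pmatrix}A&B\\C&D\end{pmatrix},\qquad (x|z)g=(xA+zC\,|\,xB+zD).$$

It preserves the code, up to a Pauli correction, exactly when $\mathcal Cg=\mathcal C$ [1, App. B]. We then call it *valid*.

Fix a partition $\mathcal P$ of the qubits into *cells*. A matrix is *local* if each of its $n\times n$ blocks is block diagonal for $\mathcal P$. A *layer* is a local symplectic matrix, that is, one Clifford gate per cell. The valid layers form a group $\mathbf N_{\mathcal P}$.

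The $Z$-diagonal, $X$-diagonal and CNOT layers are

$$U_Z(S)=\begin{pmatrix}1&S\\0&1\end{pmatrix},\quad U_X(T)=\begin{pmatrix}1&0\\T&1\end{pmatrix},\quad L(K)=\begin{pmatrix}K&0\\0&K^{-\mathsf T}\end{pmatrix},$$

with $S,T$ symmetric and $K$ invertible. Their valid members form groups $\mathbf S^Z_{\mathcal P}$, $\mathbf S^X_{\mathcal P}$ and $\mathbf L_{\mathcal P}$, which generate a subgroup $\mathbf E_{\mathcal P}\le\mathbf N_{\mathcal P}$. Albert's theorem states that $\mathbf E_M=\mathbf N_M$ for every matching $M$.

## III. Normal form at any locality

### A. Three-layer decomposition

For a square matrix $a$ of size $n$, let $a^\omega$ be the unique idempotent among its positive powers. It projects onto $\operatorname{im}a^n$ along $\ker a^n$, so Gaussian elimination computes it. Given a valid layer $g$, put

$$F=1+(D^{\mathsf T}A)^\omega,\qquad S=D^{\mathsf T}B,\qquad T=C^{\mathsf T}A\,(D^{\mathsf T}A+F)^{-1}.\tag{1}$$

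For every code and every partition,

$$g=W\,U_Z(S)\,U_X(T),\qquad W=L(K_1)\,H(v)\,L(K_2),\qquad\text{(normal form)}\tag{2}$$

where $H(v)$ is a Hadamard on a subset of the qubits (Theorem B.1). The three layers $W$, $U_Z(S)$ and $U_X(T)$ are valid, although the factors of $W$ need not be. For singleton cells, Eq. (1) reduces to the formulas of Ref. [1, App. F].

### B. Including permutations

Equation (2) also holds when $g$ carries one CSS code onto another. The diagonal layers are then valid for the target code. Hence two CSS codes related by a layer are related by a CNOT–Hadamard–CNOT layer on the same cells.

In particular, suppose that $P_\pi g$ is valid for a qubit permutation $\pi$. Then

$$P_\pi g=(P_\pi W)\,U_Z(S)\,U_X(T)$$

with all three factors valid. This gives a normal form for the generators of the two-fold automorphism group, whose study Ref. [1] leaves open.

## IV. Generation by three families

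### A. Four layers at a fixed matching

For every CSS code and every matching,

$$\mathbf N_M=\mathbf L_M\cdot\mathbf S^X_M\cdot\mathbf S^Z_M\cdot\mathbf S^X_M\qquad\text{(four layers)}\tag{3}$$

as a product of sets, and three layers from these families do not always suffice (Theorem C.3). A two-fold transversal circuit with $j$ layers can therefore be rewritten with at most $4j$ diagonal and CNOT layers, on the same matchings and for any $n$.

### B. Wider cells

For every partition, the four-layer words form a normal subgroup, and

$$\mathbf E_{\mathcal P}=\mathbf L_{\mathcal P}\cdot\mathbf S^X_{\mathcal P}\cdot\mathbf S^Z_{\mathcal P}\cdot\mathbf S^X_{\mathcal P},\qquad \mathbf N_{\mathcal P}/\mathbf E_{\mathcal P}\cong(\mathbb Z/2)^t.\tag{4}$$

Theorem D.1 identifies $t$ and the $t$ parities that decide membership in $\mathbf E_{\mathcal P}$.

The obstruction is a duality between $X$ and $Z$ that cannot be made symmetric. It first appears with three qubits per cell. Proposition D.2 gives such codes with 12 logical qubits and arbitrarily large distance, each with a logical gate that the three families miss. Generation by the three families thus holds for all codes and all partitions into cells of size at most $w$ if and only if $w\le2$.

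## V. Codes with full-Clifford two-fold transversal gates

### A. Two-sheet codes

Let $q$ be an odd prime and $m\ge2$. Equip $V=\mathbb F_q^m\oplus\mathbb F_q^m$ with the quadratic form $Q(x,y)=x\cdot y$. A *direction* is a one-dimensional subspace on which $Q$ vanishes. There are

$$\ell=(q^m-1)(q^{m-1}+1)/(q-1)$$

directions, and each is orthogonal to a class of $q$ parallel affine hyperplanes.

A *sheet* has one qubit for each point of $V$, each such hyperplane, and each direction. Take two sheets. Both $C_X$ and $C_Z$ are spanned by the following words:

- for each sheet and each hyperplane $h$, the word $c_h$ supported on $h$ itself, its direction, and the points of that sheet outside $h$;
- the word $c_0$ supported on all points of both sheets.

This code is indecomposable and full, with

$$n=2\bigl(q^{2m}+(q+1)\ell\bigr),\qquad k=2\bigl(q^{2m}-1-(q-1)\ell\bigr),\qquad d\ge q^{m-1}+2\tag{5}$$

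(Theorem E.1). Since $(q+1)\ell\le q^{2m}$, it follows that

$$d\ge\frac{\sqrt n}{2q},\qquad \lim_{m\to\infty}\frac kn=\frac{(q-1)^2}{q^2+1}>1-\frac2q.\tag{6}$$

Choosing $q\ge2/\varepsilon$ gives the family announced in Section I. The gain is asymptotic, and small members do not compete with the tables of Ref. [1].

### B. Grid and cut-complement codes

These two families place qubits on the edges of a graph and have $C_X=C_Z$ [1].

- The grid code uses $K_{a,b}$, with $a,b\ge4$ even and $a+b\equiv2\bmod4$. Its checks are the cuts of vertex sets of even size.
- The cut-complement code uses $K_m$ with $m=2^r\ge8$. Its checks are the same even cuts and the all-ones word.

Every member of both families is full (Theorem E.2).

## VI. Possible extensions

We do not know whether full codes of constant rate can exceed square-root distance. We have not optimized the number of layers needed to compile a logical gate. The obstruction of Section IV B concerns one fixed partition, and it may or may not survive when the partition changes between layers. Qudit and non-CSS codes are not treated here.

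## VII. Conclusion

Depth-one Clifford layers of a CSS code have a normal form of constant length at every locality. Diagonal and CNOT layers account for all of them at locality two, and for a subgroup of index $2^t$ in general. Stacking two-local layers yields the full logical Clifford group on codes with rate near one and square-root distance.

## Appendix A: Notation and the algebra of a partition

We write $1$ for an identity matrix and drop the subscript $\mathcal P$. Define

$$\begin{pmatrix}A&B\\C&D\end{pmatrix}^{*}=\begin{pmatrix}D^{\mathsf T}&B^{\mathsf T}\\C^{\mathsf T}&A^{\mathsf T}\end{pmatrix},\qquad \Pi=\begin{pmatrix}1&0\\0&0\end{pmatrix}.$$

The map $*$ reverses products, $g$ is symplectic exactly when $g^*=g^{-1}$, and $\Pi^*=1+\Pi$.

Let $\mathcal A$ be the algebra of local matrices $x$ such that both $x$ and $x^*$ map $\mathcal C$ into itself. Then $\mathbf N=\{g\in\mathcal A:gg^*=1\}$, and $\Pi\in\mathcal A$ because the code is CSS. A matrix lies in $\mathcal A$ exactly when $A,D^{\mathsf T}\in R$, $B\in R^Z$ and $C\in R^X$, where

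$$\begin{aligned}
R&=\{K\text{ local}:C_XK\subseteq C_X,\ C_ZK^{\mathsf T}\subseteq C_Z\},\\
R^Z&=\{B\text{ local}:C_XB\subseteq C_Z,\ C_XB^{\mathsf T}\subseteq C_Z\},\\
R^X&=\{C\text{ local}:C_ZC\subseteq C_X,\ C_ZC^{\mathsf T}\subseteq C_X\}.
\end{aligned}$$

Block multiplication gives $RR^Z\subseteq R^Z$, $R^XR\subseteq R^X$ and $R^ZR^X\subseteq R$, together with their transposes. The valid diagonal parameters are the symmetric elements of $R^Z$ and $R^X$. The valid CNOT parameters are the units of $R$.

For idempotents $e,e'\in\mathcal A$, write $e\sim e'$ if $xy=e$ and $yx=e'$ for some $x\in e\mathcal Ae'$ and $y\in e'\mathcal Ae$. For a simple right $\mathcal A$-module $Y$, let $m_Y(e)$ be the dimension of $Ye$ over the field $\mathrm{End}_{\mathcal A}Y$. This number is invariant under conjugation and additive on orthogonal idempotents. We use three standard facts about finite-dimensional algebras [16].

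1. We have $e\sim e'$ if and only if $m_Y(e)=m_Y(e')$ for all $Y$.
2. Every idempotent is a sum of orthogonal primitive ones. A primitive idempotent has $m_Y=1$ for one $Y$, its *type*, and $m_Y=0$ for all others.
3. If $e,e'$ are primitive of type $Y$ and $x\in e\mathcal Ae'$ does not annihilate $Y$, then $x$ has a partner $y$ realizing $e\sim e'$.

## Appendix B: Three-layer decomposition

**Theorem B.1 (Normal form).** *Let $\mathcal C'$ and $\mathcal C$ be CSS label spaces, and let $g$ be a layer with $\mathcal C'g=\mathcal C$. Then Eq. (1) defines valid diagonal parameters $S,T$ for $\mathcal C$, and Eq. (2) holds with $K_1,K_2$ local. Moreover $F\in R$, $FS=SF^{\mathsf T}$, and*

$$W^{-1}\Pi W=\operatorname{diag}(1+F,F^{\mathsf T}).\tag{B1}$$

*Proof.* The idempotent $e=g^{-1}\Pi g$ maps $\mathcal C$ into $\mathcal C'\Pi g\subseteq\mathcal C$ and satisfies $e^*=1+e$. Hence $e\in\mathcal A$. Multiplying out gives

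$$e=\begin{pmatrix}a&S\\T_0&1+a^{\mathsf T}\end{pmatrix},\qquad a=D^{\mathsf T}A,\quad S=D^{\mathsf T}B,\quad T_0=C^{\mathsf T}A.$$

The identity $e^*=1+e$ fixes the lower-right block and shows that $S$ and $T_0$ are symmetric. The identity $e^2=e$ gives

$$ST_0=a+a^2,\qquad aS=Sa^{\mathsf T},\qquad T_0a=a^{\mathsf T}T_0.\tag{B2}$$

The last two relations persist when $a$ is replaced by any polynomial in $a$.

Put $b=a+F$. It equals $a$ on $\operatorname{im}a^n$ and is unipotent on $\ker a^n$, so it is invertible. Both $F$ and $b^{-1}$ are polynomials in $a$ and lie in $R$. Therefore $T=T_0b^{-1}$ is a symmetric element of $R^X$. Since $F$ is an idempotent commuting with $a$, we have $b+b^2=a+a^2$. Equation (B2) then gives $ST=1+b$.

Let $u=U_Z(S)U_X(T)$ and $\hat F=\operatorname{diag}(F,F^{\mathsf T})$. Then

$$u=\begin{pmatrix}b&S\\T&1\end{pmatrix},\qquad u^{-1}\Pi u=\begin{pmatrix}b&S\\T_0&1+b^{\mathsf T}\end{pmatrix}=e+\hat F.$$

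The relations $FS=SF^{\mathsf T}$ and $TF=F^{\mathsf T}T$ show that $\hat F$ commutes with $u$. Thus $W=gu^{-1}$ satisfies $W^{-1}\Pi W=ueu^{-1}=\Pi+\hat F$, which is Eq. (B1).

Finally, diagonalize $F$ in each cell, so that $F=K_2^{-1}\operatorname{diag}(v)K_2$ with $K_2$ local. The layer $W'=H(v)L(K_2)$ also satisfies Eq. (B1). Hence $WW'^{-1}$ commutes with $\Pi$, and a layer commuting with $\Pi$ has the form $L(K_1)$. ∎

## Appendix C: Four layers at a fixed matching

A *pairing* on an idempotent $F\in R$ consists of $\beta\in FR^ZF^{\mathsf T}$ and $\gamma\in F^{\mathsf T}R^XF$ with

$$\beta\gamma=F,\qquad \gamma\beta=F^{\mathsf T}.$$

With $f=\operatorname{diag}(F,0)$, a pairing exists exactly when $f\sim f^*$. We call it *symmetric* if $\beta$ is symmetric. In that case $\gamma^{\mathsf T}=\gamma^{\mathsf T}\beta\gamma=\gamma$ as well. Each pairing defines

$$H_\beta=\begin{pmatrix}1+F&\beta\\\gamma^{\mathsf T}&1+F^{\mathsf T}\end{pmatrix}\in\mathcal A.$$

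Direct multiplication shows that $H_\beta H_\beta^*=1$ and that $H_\beta$ satisfies Eq. (B1). In particular $H_\beta\in\mathbf N$.

The next two lemmas hold for every partition.

**Lemma C.1.** *Let $g\in\mathbf N$ have data $F,S,T$. Then $F$ has a pairing. For each pairing there is a unit $K\in R$ with $g=L(K)H_\beta U_Z(S)U_X(T)$.*

*Proof.* We have orthogonal decompositions $\Pi=(\Pi+f)+f$ and $\Pi+\hat F=(\Pi+f)+f^*$. These two idempotents are conjugate by $W\in\mathcal A$, so $m_Y(f)=m_Y(f^*)$ for all $Y$. Fact 1 supplies a pairing. The valid layer $WH_\beta^{-1}$ commutes with $\Pi$, so it lies in $\mathbf L$. ∎

**Lemma C.2.** *If the pairing is symmetric, then*

$$g=L(K)\;U_X(\gamma+\gamma S\gamma)\;U_Z\bigl(\beta+(1+F)S\bigr)\;U_X(\gamma+T),$$

*and all four factors are valid.*

*Proof.* Split $S=S_1+S_0$, where $S_1=FS$ and $S_0=(1+F)S$. Both are symmetric elements of $R^Z$, because $FS=SF^{\mathsf T}$. Block multiplication gives

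$$H_\beta=U_X(\gamma)U_Z(\beta)U_X(\gamma),\qquad H_\beta U_Z(S_1)=U_X(\gamma S\gamma)H_\beta.$$

Also $S_0\gamma=\gamma S_0=0$, so $U_Z(S_0)$ commutes with $U_X(\gamma)$. Substituting these three facts into Lemma C.1 gives the formula. Each diagonal parameter in it is a symmetric element of $R^Z$ or $R^X$. ∎

**Theorem C.3 (Four layers).** *Equation (3) holds for every CSS code and matching. There is a valid layer that is not a product of three or fewer layers from the three families.*

*Proof.* It suffices to turn a pairing $(\beta,\gamma)$ into a symmetric one. Let $\mu=(\beta+\beta^{\mathsf T})\gamma\in R$. On each cell, $\beta+\beta^{\mathsf T}$ is an alternating matrix of size at most two, so it is zero or invertible.

- Where it is zero, $\mu=\mu^\omega=0$.
- Where it is invertible, $F=1$, because $F(\beta+\beta^{\mathsf T})=\beta+\beta^{\mathsf T}$. There $\gamma=\beta^{-1}$, the matrix $\mu$ is invertible, and $\mu^\omega=1$.

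Thus $\kappa=1+\mu^\omega+\mu$ is a unit of $R$, equal to $1$ on cells of the first kind and to $\mu$ on the others. It commutes with $F$, so $(\kappa\beta,\gamma\kappa^{-1})$ is a pairing. On each cell $\kappa\beta$ is either a symmetric block of $\beta$ or a block of $\beta+\beta^{\mathsf T}$. Lemma C.2 now proves Eq. (3).

For optimality, take the $[\![4,2,2]\!]$ code on four singleton cells, together with one matched pair in the state $|00\rangle$. The layer $H^{\otimes4}\otimes\mathrm{CNOT}$ is valid. CNOT layers act trivially on singletons, and a Hadamard needs three diagonal factors. A word of length at most three would therefore be entirely diagonal. But valid $X$-diagonal layers are trivial on the pair, and $Z$-diagonal layers cannot produce its CNOT. ∎

## Appendix D: Wider cells

Call a simple $\mathcal A$-module $Y$ *exceptional* if it is the type of a primitive idempotent $f=\operatorname{diag}(F,0)$ such that $F$ has a pairing but no symmetric pairing. This does not depend on the choice of $f$. Indeed, if $x\in F'RF$ and $y\in FRF'$ satisfy $xy=F'$ and $yx=F$, then $(x\beta x^{\mathsf T},y^{\mathsf T}\gamma y)$ is a pairing on $F'$, symmetric whenever $\beta$ is.

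Let $t$ be the number of exceptional modules up to isomorphism. For $g\in\mathbf N$ with $F$ given by Eq. (1), define

$$\Delta_Y(g)=m_Y\bigl(\operatorname{diag}(F,0)\bigr)\bmod2.$$

**Theorem D.1 (Index).** *The maps $\Delta_Y$, for exceptional $Y$, form a surjective homomorphism $\Delta:\mathbf N\to(\mathbb Z/2)^t$. Its kernel is $\mathbf E=\mathbf L\,\mathbf S^X\mathbf S^Z\mathbf S^X$.*

*Proof.* **Step 1: an invariant quadratic form.** Let $Y$ be exceptional, with primitive idempotent $f_0$ as in the definition and endomorphism field $\mathbb K$. Both $f_0$ and $f_0^*$ have type $Y$. The annihilator of $Y$ is the only maximal ideal omitting either of them, so it is stable under $*$.

Hence $*$ descends to $\mathrm{End}_{\mathbb K}Y$. Every involution of this algebra is the adjoint map of a nondegenerate symmetric or Hermitian form $\langle\cdot,\cdot\rangle$ [17, §4.A]. We claim that

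$$\langle y\sigma,y\rangle=0\quad\text{for all }y\in Y\text{ and all }\sigma=\sigma^*\in\mathcal A.\tag{D1}$$

Choose $0\ne y_0\in Yf_0$ and write $y=y_0x$ with $x\in f_0\mathcal A$. The element $\sigma'=x\sigma x^*$ is self-adjoint, lies in $f_0\mathcal Af_0^*$, and satisfies $\langle y_0\sigma',y_0\rangle=\langle y\sigma,y\rangle$. If this value were nonzero, Fact 3 would make the upper-right block of $\sigma'$ part of a symmetric pairing. This contradicts exceptionality and proves Eq. (D1).

Taking $\sigma=1$ shows that the form is alternating, and hence bilinear. Since $\Pi+\Pi^*=1$, it is the polar form of the quadratic form $Q_Y(y)=\langle y\Pi,y\rangle$. For $g\in\mathbf N$, the element $g\Pi g^*+\Pi$ is self-adjoint, so Eq. (D1) gives $Q_Y(yg)=Q_Y(y)$.

**Step 2: $\Delta_Y$ is a Dickson invariant.** The subspaces $Y\Pi$ and $Y\Pi^*$ are complementary and totally singular. The maximal totally singular subspaces of such a space form two classes. Two of them belong to the same class exactly when their intersection has even codimension in each [18, Ch. 11].

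The action on these classes is a homomorphism $\mathbf N\to\mathbb Z/2$. It vanishes on $\mathbf E$, because $\mathbf L$ and $\mathbf S^X$ preserve $Y\Pi$, while $\mathbf S^Z$ preserves $Y\Pi^*$.

For any pairing, Eq. (B1) gives $Y\Pi H_\beta=Y(\Pi+f)\oplus Yf^*$. This meets $Y\Pi$ in codimension $m_Y(f)$. By Lemma C.1, the homomorphism is therefore $\Delta_Y$. A pairing on a primitive idempotent of exceptional type gives an $H_\beta$ on which $\Delta$ is the corresponding unit vector. Thus $\Delta$ is onto.

**Step 3: the kernel.** Suppose that $\Delta(g)=0$. Write $F=\sum_iF_i$ with orthogonal primitive idempotents of $R$, and put $f_i=\operatorname{diag}(F_i,0)$. The map $*$ induces an involution on types, and $f\sim f^*$. We can therefore group the indices into pairs $\{i,j\}$ with $f_i\sim f_j^*$, leaving one index for each self-dual type of odd multiplicity.

A leftover type is not exceptional, because $\Delta(g)=0$. Its idempotent therefore has a symmetric pairing.

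For a pair, choose $x\in F_iR^ZF_j^{\mathsf T}$ and $y\in F_j^{\mathsf T}R^XF_i$ with $xy=F_i$ and $yx=F_j^{\mathsf T}$. Orthogonality gives $xy^{\mathsf T}=x^{\mathsf T}y=0$. Hence $(x+x^{\mathsf T},y+y^{\mathsf T})$ is a symmetric pairing on $F_i+F_j$.

The sum of all these pairings is a symmetric pairing on $F$. Lemma C.2 now gives

$$\ker\Delta\subseteq\mathbf L\,\mathbf S^X\mathbf S^Z\mathbf S^X\subseteq\mathbf E\subseteq\ker\Delta.\qquad∎$$

**Proposition D.2 (A three-local witness).** *There are CSS codes with $k=12$ and arbitrarily large distance, partitioned into cells of size three, for which $\mathbf N$ has a larger logical image than $\mathbf E$.*

*Proof.* Let

$$B_0=\begin{pmatrix}0&0&1\\0&1&1\\1&0&0\end{pmatrix},\qquad \nu=(B_0+B_0^{\mathsf T})B_0^{-1}=\begin{pmatrix}0&0&0\\1&0&0\\1&1&0\end{pmatrix}.$$

The matrix $\nu$ is nilpotent with one Jordan block, so its centralizer is $\mathbb F_2[\nu]$. The matrices $\nu B_0$ and $\nu^2B_0$ are symmetric, whereas $B_0$ is not.

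On eight cells of three qubits, put $B=B_0^{\oplus8}$ and

$$C_X=\{(c,c):c=(u,\,v,\,u+v,\,u+v\nu),\ u,v\in\mathbb F_2^3\},\qquad C_Z=C_XB.$$

The repetition makes these codes orthogonal, and $k=24-12=12$. The code $C_X$ is invariant under $\nu$ applied in every cell, and $B_0B_0^{-\mathsf T}=(1+\nu)^{-1}$. Hence

$$g=\begin{pmatrix}0&B\\B^{-\mathsf T}&0\end{pmatrix}$$

is valid. It exchanges the logical $X$ and $Z$ spaces.

Let $S$ be a valid $Z$-diagonal parameter. Then $SB^{-1}=\bigoplus_iK_i$ preserves $C_X$. The repetition forces $K_{i+4}=K_i$. The third cell forces $K_1=K_2=K_3$. The fourth forces $K_4=K_1$ and $\nu K_1=K_1\nu$. Thus $K_1\in\mathbb F_2[\nu]$, and symmetry of $K_1B_0$ removes its constant term. So $SB^{-1}$ is nilpotent.

Since $B^{-1}\in R^X$, it follows that $S$ induces a singular map from logical $X$ labels to logical $Z$ labels. By Theorem D.1, every element of $\mathbf E$ has upper-right block $KS$ for some such $S$ and some unit $K\in R$. None of them has the logical action of $g$.

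To raise the distance, take an indecomposable self-dual $[\![n_0,1,d_0]\!]$ code with classical code $C_0$. Such codes exist with $d_0$ arbitrarily large: concatenate the Steane code with itself and keep the component carrying the logical qubit. Define

$$\tilde C_X=C_X\otimes C_0^\perp+\mathbb F_2^{24}\otimes C_0,$$

and define $\tilde C_Z$ likewise. This concatenated code has $k=12$ and distance at least $d_0$. Repeat the partition and the layer $g$ at each inner position $j$. The resulting layer is valid.

Let $\bigoplus_jS_j$ be a valid $Z$-diagonal parameter. For $x\in\mathbb F_2^{24}$ and $z\in C_Z^\perp$, put $w_j=xS_jz^{\mathsf T}$. Contraction with $z$ maps $\tilde C_Z$ into $C_0$. Validity on $x\otimes C_0$ therefore gives $w\odot C_0\subseteq C_0$, where $\odot$ is the pointwise product. By indecomposability, $w$ is constant.

If $x\in C_X$, validity also gives $w\odot C_0^\perp\subseteq C_0$, so $w=0$. Thus each $S_j$ is valid for the 24-qubit code. Then $\bigoplus_jS_jB^{-1}$ is nilpotent, and the preceding argument applies. ∎

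## Appendix E: Full codes

In this appendix $C=C_X=C_Z$ denotes a classical code, and $\mathcal L=C^\perp/C$. The logical label space is $\mathcal L\oplus\mathcal L$. Let $G$ be the logical group generated by all valid two-local layers.

If $\tau$ is a permutation automorphism of $C$ with $\tau^2=1$, then $U_Z(P_\tau)$ and $U_X(P_\tau)$ are valid two-local layers. Let $\Sigma\subseteq\mathrm{End}\,\mathcal L$ be the span of the actions of all such $\tau$. Diagonal parameters add under composition, so

$$U_Z(s),\,U_X(s)\in G\qquad\text{for all }s\in\Sigma.\tag{E1}$$

**Theorem E.1 (Two-sheet codes).** *The code of Section V A is indecomposable and full, and it has the parameters (5).*

*Proof.* **Step 1: the code.** Every generator has even weight, and every $c_h$ overlaps $c_0$ evenly. On one sheet, nonparallel hyperplanes give overlap $(q-1)^2q^{2m-2}$, and distinct parallel ones give $(q-2)q^{2m-1}+1$. Both are even, so $C\subseteq C^\perp$.

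Only the generator $c_h$ contains the qubit $h$. Hence the generators are independent, and $\dim C=2q\ell+1$, which gives $k$. For the same reason, a codeword supported inside $c_h$ lies in the span of $c_h$ and $c_0$, and so equals $0$ or $c_h$. A codeword supported inside $c_0$ equals $0$ or $c_0$.

In any direct-sum splitting, each generator therefore lies on one side. The generators cover all qubits and all meet $c_0$, so the code is indecomposable.

**Step 2: the logical space.** Let $\mathbb K=\mathbb F_2(\zeta)$, with $\zeta$ a primitive $q$th root of unity. Write $(\cdot,\cdot)$ for the polar form of $Q$. The characters $\chi_\xi(x)=\zeta^{(\xi,x)}$ form a basis of $\mathbb K^V$, and $\chi_\xi\cdot\chi_\eta=\delta_{\xi,-\eta}$ because $|V|$ is odd.

Let $Y\subseteq\mathbb F_2^V$ consist of the words that overlap each of our hyperplanes evenly. Over $\mathbb K$, those hyperplanes span the characters with $Q(\xi)=0$. Hence

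$$Y\otimes\mathbb K=\operatorname{span}\{\chi_\xi:Q(\xi)\ne0\}.$$

So $\dim Y=k/2$, and the dot product on $Y$ is nondegenerate. Placing one copy of $Y$ on the points of each sheet gives $C^\perp=C\oplus Y\oplus Y$. Thus $\mathcal L=Y\oplus Y$.

**Step 3: distance.** Let $v\in C^\perp\setminus C$. It is not orthogonal to $Y\oplus Y$, so on some sheet it contains a nonempty set $X$ of points. If $|X|\ge q^m$ we are done. Otherwise fix $x_0\in X$.

Call a direction *active* if $v$ contains one of its hyperplane qubits on that sheet. For an inactive direction, the checks $c_h$ force $|X\cap h|$ to have the same parity for all $q$ of its hyperplanes. Then $\sum_{x\in X}\chi_\xi(x)=0$ for every nonzero $\xi$ in that direction.

Let $U$ be a maximal totally singular subspace, so that $U=U^\perp$ and $\dim U=m$. Suppose it contains no active direction. The function $x+U\mapsto|X\cap(x+U)|\bmod2$ then has no nontrivial Fourier coefficient, so it is constant. There are $q^m>|X|$ cosets, so the constant is zero. In particular, $x-x_0\in U$ for some $x\in X\setminus\{x_0\}$.

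Every such $U$ therefore contains an active direction or a direction spanned by some $x-x_0$. There are at most $|v|-1$ directions of these two kinds. By Witt's theorem, all directions lie in the same fraction of the subspaces $U$, namely

$$\frac{(q^m-1)/(q-1)}{\ell}=\frac1{q^{m-1}+1}.$$

Hence $|v|-1\ge q^{m-1}+1$.

**Step 4: the space $\Sigma$.** Let $\Gamma$ be generated by the translations of $V$ and the linear maps that multiply $Q$ by a nonzero scalar. It acts by code automorphisms on each sheet separately.

The $\mathbb K$-span of the translations contains the projector onto each $\chi_\xi$. The linear maps permute the characters with $Q(\xi)\neq0$ transitively, by Witt's theorem and the scalings $(x,y)\mapsto(cx,y)$. So $\Gamma$ spans $\mathrm{End}(Y\otimes\mathbb K)$. Comparing dimensions, its binary span is $\mathrm{End}\,Y$.

For $\phi\in\Gamma$, map the first sheet to the second by $\phi$ and the second to the first by $\phi^{-1}$. This is an involutive automorphism. Writing $\dagger$ for the adjoint on $Y$, we obtain

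$$\begin{pmatrix}0&x\\x^\dagger&0\end{pmatrix}\in\Sigma\qquad\text{for all }x\in\mathrm{End}\,Y.\tag{E2}$$

Next, let $\rho\in\Gamma$ be the reflection in a vector $r$ with $Q(r)\ne0$, applied to the first sheet. Then $\operatorname{diag}(\sigma,0)\in\Sigma$, where $\sigma=1+\rho$.

Each $y\in Y$ has even weight, and the points moved by $\rho$ come in pairs. Hence $y\sigma\cdot y=|y\cap r^\perp|\bmod2$. The indicator of $r^\perp$ is $\sum_{c\in\mathbb F_q}\chi_{cr}$, which is not orthogonal to $\chi_r\in Y\otimes\mathbb K$. So the symmetric form $y\sigma\cdot y'$ is not alternating.

**Step 5: fullness.** Write logical labels as $(x_1,x_2|z_1,z_2)$. Use the complementary Lagrangian subspaces

$$\mathsf X'=\{(x_1,0|0,z_2)\},\qquad \mathsf Z'=\{(0,x_2|z_1,0)\}.$$

The gates given by Eqs. (E1) and (E2) preserve both subspaces. On $\mathsf X'$ they act as all upper and all lower block-unitriangular matrices. These generate $\mathrm{GL}(\mathsf X')$ [1, App. C], so $G$ contains every CNOT circuit of this new basis.

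In the same basis, $U_Z(\operatorname{diag}(\sigma,0))$ is a $Z$-diagonal circuit with a non-alternating parameter of rank at most $k/2$. Every non-alternating symmetric binary matrix has the form $\sum_iv_i^{\mathsf T}v_i$ with independent $v_i$ [19].

The $Z$-diagonal parameters available in $G$ are closed under sums and congruence. Replace $v_1$ by a vector outside the span of the $v_i$ and add the two matrices. Up to congruence, this yields $v^{\mathsf T}v+v'^{\mathsf T}v'$ for all distinct nonzero $v,v'$.

The matrices $v^{\mathsf T}v$ sum to zero over the seven nonzero vectors of any three-dimensional subspace. So each $v^{\mathsf T}v$ is available, and these span the symmetric matrices. The same argument applies to $U_X(\operatorname{diag}(\sigma,0))$. The two complete diagonal families generate $\mathrm{Sp}(2k)$ [1, App. C]. ∎

**Theorem E.2.** *All grid and cut-complement codes of Section V B are full.*

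*Proof.* Let $v$ be the four-cycle with opposite vertex pairs $\{i,i'\}$ and $\{j,j'\}$. The vertex transpositions $\tau=(i\,i')$ and $\tau'=(j\,j')$ are commuting code automorphisms. Each edge outside $v$ is fixed by one of them, and the edges of $v$ form one orbit. Therefore

$$1+P_\tau+P_{\tau'}+P_{\tau\tau'}=v^{\mathsf T}v.$$

By Eq. (E1), $G$ contains the symplectic transvections along $(v|0)$ and $(0|v)$. Let $G_0$ be the group they generate as $v$ varies.

The four-cycles span $\mathcal L$. In $K_{a,b}$ they span the cycle space, and in $K_m$ they span its even-weight subspace. In both cases this has codimension one in $C^\perp$. Also $C$ contains a word with a vertex of odd degree, namely a row plus a column or the all-ones word, respectively.

Join two four-cycles when their overlap is odd. The nine four-cycles of a $K_{3,3}$ form a connected graph containing a triangle. Replacing one vertex of a four-cycle keeps both cycles within a common $K_{3,3}$, and such replacements link all four-cycles. The whole graph is thus connected and not bipartite.

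It follows that the vectors $(v|0)$ and $(0|v)$ form a spanning set connected under the symplectic form. A $G_0$-invariant subspace either contains such a vector or is orthogonal to it. By connectedness it contains all of them or is orthogonal to all of them, so $G_0$ is irreducible.

By McLaughlin's theorem [20], an irreducible subgroup of $\mathrm{Sp}(2k)$ over $\mathbb F_2$ generated by transvections is one of the following:

- $\mathrm{Sp}(2k)$ itself;
- an orthogonal group, whose transvections are along nonsingular vectors;
- $S_{2k+1}$ or $S_{2k+2}$ on its natural module, where for $k\ge3$ the transvections are along the weight-two vectors.

Here $k\ge8$. The three four-cycles of a $K_{2,3}$ give three distinct, pairwise orthogonal transvection vectors with sum zero. Three pairwise orthogonal nonsingular vectors have a nonsingular sum, which excludes the orthogonal groups. Three disjoint weight-two vectors have a sum of weight six, nonzero in the natural module, which excludes the symmetric groups. Hence $G=G_0=\mathrm{Sp}(2k)$. ∎
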